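\documentclass[reqno]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\ad}{ad}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Fg}{\mathcal{F}_\Gamma}
\newcommand{\ff}{\mathfrak{f}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Extremal Presentations Need Long Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite graph $\Gamma$ prescribes which generators commute in a Lie algebra generated by extremal elements. The algebras of the largest possible dimension are parametrized by an affine variety $X(\Gamma)$. In the known infinite families where this variety is more than a point, the graphs are cycles or paths with small ends. We show that a long path is forced. In characteristic $0$ or greater than $43$, if $\Gamma$ is connected and $X(\Gamma)$ is not a point, then a fixed positive proportion of all vertices lie on a single path of vertices of degree two. In particular, $X(\Gamma)$ is a point for all but finitely many connected graphs of minimum degree at least three. The proof embeds free sandwich algebras into the sandwich algebras of trees, and then applies Roozemond's theorem on five extremal generators.
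\end{abstract}

\maketitle

\section{Introduction}

Let $\LL$ be a Lie algebra over a field $\FF$ of characteristic different from $2$. An element $x\neq 0$ is \emph{extremal} if $(\ad x)^2$ maps $\LL$ into $\FF x$. An element $x$ is a \emph{sandwich} if $(\ad x)^2=0$. In~\cite{PPR}, in~'t~panhuis, Postma and Roozemond attach to a finite graph $\Gamma$ a family of Lie algebras $\LL(\Gamma,\ff)$. The generators are the vertices, nonadjacent vertices commute, and each vertex $x$ satisfies $[x,[x,w]]=\ff_x(w)x$ for all $w$. The \emph{sandwich algebra} $\LL(\Gamma,0)$ is nilpotent and has the largest dimension in the family. The set
\[
X(\Gamma)=\{\ff \mid \dim\LL(\Gamma,\ff)=\dim\LL(\Gamma,0)\}
\]
is an affine variety.

For four families of graphs, a generic point of $X(\Gamma)$ gives a presentation of a classical Lie algebra~\cite{PPR}. Draisma and in~'t~panhuis~\cite{DP} obtained the simply laced Lie algebras in the same way from the affine Dynkin diagrams. They asked what happens for other graphs: is $X(\Gamma)$ always an affine space, and is there always a generic Lie algebra? Roozemond~\cite{R} determined $X(\Gamma)$ for the connected graphs on at most five vertices. All of these results depend on an explicit basis of $\LL(\Gamma,0)$. No such basis is known in general, and five vertices already give dimension $537$.

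We prove a theorem about all connected graphs, and we need no explicit basis. A \emph{bare path} is a path all of whose vertices have degree $2$ in $\Gamma$. For a vertex $x$, let $\ell(x)$ be the largest number of vertices of a bare path that comes within distance $3$ of $x$, and put $\ell(x)=0$ if there is no such path.

\begin{theorem}\label{thm:main}
Let $\FF$ have characteristic $0$ or greater than $43$, and put $C=10^{26}$. Let $\Gamma$ be a connected graph on $n$ vertices, let $\ff\in X(\Gamma)$, and let $x$ be a vertex with $\ff_x\neq0$. Then
\[
n\leq C\,(\ell(x)+1).
\]
In particular, either $X(\Gamma)=\{0\}$ or $\Gamma$ has a bare path with at least $n/C-1$ vertices.
\end{theorem}

The linear order of growth is best possible, since a path on $n\geq2$ vertices has $X(\Gamma)\neq\{0\}$. We have not tried to make $C$ small.

\begin{corollary}\label{cor:main}
Let $\FF$ be as in Theorem~\ref{thm:main} and fix $\ell\geq 0$. Among the connected graphs with no bare path on more than $\ell$ vertices, all but finitely many have $X(\Gamma)=\{0\}$.
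\end{corollary}

For $\ell=0$ this covers the connected graphs of minimum degree at least $3$, and also the trees without vertices of degree $2$. Whenever $X(\Gamma)=\{0\}$, the only algebra of maximal dimension is the nilpotent one, and both questions of~\cite{DP} have a positive answer. If we ask for a perfect Lie algebra, the graph must look even more like those of~\cite{PPR}.

\begin{theorem}\label{thm:perfect}
There is an absolute constant $C'$ with the following property. Let $\FF$ be as in Theorem~\ref{thm:main}, let $\Gamma$ be connected, and suppose that $\LL(\Gamma,\ff)$ is perfect for some $\ff\in X(\Gamma)$. Then all but at most $C'$ vertices of $\Gamma$ lie on one bare path.
\end{theorem}

Behind these results is a universality property of sandwich algebras. Let $\NN_k=\LL(K_k,0)$ be the free Lie algebra on $k$ sandwich generators, where $K_k$ is the complete graph. Let $\mu_k$ be the largest number of times that one generator occurs in a nonzero monomial of $\NN_k$.

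\begin{theorem}\label{thm:free}
Let $k\geq3$, let $\FF$ have characteristic $0$ or greater than $\mu_k$, and put $s=2k(k-1)\mu_k^2$. Let $x$ be a vertex of a connected graph $\Gamma$ with more than $32s^5(\ell(x)+1)$ vertices. Then $x$ has $k$ conjugates in $\LL(\Gamma,0)$ that generate a subalgebra isomorphic to $\NN_k$.
\end{theorem}

\subsection{Contents and Strategy}
Section~\ref{sec:prelim} collects the known results that we use. One of them is Roozemond's theorem that $X(K_5)=\{0\}$. We want to apply it to graphs, such as trees, that do not contain $K_5$ even as a minor. The idea is to look for five conjugates of one generator instead of five generators. In Section~\ref{sec:framework} we show that if five conjugates of $x$ generate $\NN_5$ in $\LL(\Gamma,0)$, then $\ff_x=0$ on all of $X(\Gamma)$.

This condition on $x$ can be checked in any quotient of $\LL(\Gamma,0)$, so it is enough to construct examples. In Section~\ref{sec:real} we construct them for two families of trees, using derivations of Grassmann algebras. In Section~\ref{sec:proofs} we find one of these trees in every large graph without a long bare path, and prove the theorems above.

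\subsection{Conventions and notation}
The field $\FF$ is algebraically closed of characteristic not $2$. Graphs are finite and simple, and subgraphs need not be induced. We count $0$ as a sandwich. A \emph{bracketing} in a set $S$ is an iterated Lie product of elements of $S$, and a \emph{monomial} is a bracketing $[y_m,[\dots,[y_2,y_1]\dots]]$.

Let $\Fg$ be the free Lie algebra on the vertices of $\Gamma$, modulo the brackets of nonadjacent vertices. For a tuple $\ff=(\ff_x)$ of linear functionals on $\Fg$, let $I_{\Gamma,\ff}$ be the ideal generated by all $[x,[x,w]]-\ff_x(w)x$, with $x$ a vertex and $w\in\Fg$. Then $\LL(\Gamma,\ff)=\Fg/I_{\Gamma,\ff}$.

A supercommutative algebra is written $A=A_0\oplus A_1$, where $A_0$ is the even part. For an odd variable $\xi$, we write $\partial/\partial\xi$ for the odd derivation that sends $\xi$ to $1$ and the other variables to $0$.

\subsection{Related results}
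The finite dimension of $\LL(\Gamma,\ff)$ is due to Zel'manov and Kostrikin~\cite{ZK} for $\ff=0$, and to Cohen, Steinbach, Ushirobira and Wales~\cite{CSUW} in general. The graph $K_5$ was the first nontrivial case in which $X(\Gamma)$ was found to be a point~\cite{R}. That result was obtained by a computation in \textsc{Magma}. Theorems~\ref{thm:main} and~\ref{thm:perfect} depend on it, while Theorem~\ref{thm:free} does not. No other computation is used.

Tensoring with a Grassmann algebra is a standard way to construct Lie algebras with square-zero elements. The use of an exterior algebra to model a long tail of a diagram, as in Theorem~\ref{thm:branch}, has a counterpart in the relation between $E_{11}$ and Borcherds superalgebras~\cite{HJL,Pa}.

We do not determine $X(\Gamma)$ when $\Gamma$ does have a long bare path, nor for the finitely many exceptions in Corollary~\ref{cor:main}. In particular, we do not decide whether $X(\Gamma)$ is an affine space for every graph.

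\section{Preliminaries}\label{sec:prelim}

The first lemma is taken from~\cite[Section~2]{CSUW}.

\begin{lemma}\label{lm:csuw}
Let $\LL$ be generated by extremal elements.
\begin{enumerate}
\item There is a symmetric bilinear form $f$ on $\LL$ such that $[x,[x,w]]=f(x,w)x$ for all extremal $x$ and all $w\in\LL$.
\item For extremal $x$ and $\tau\in\FF$, the map $\exp(\tau\ad x)=1+\tau\ad x+\frac12\tau^2(\ad x)^2$ is an automorphism of $\LL$.
\item If $x$ is a sandwich, then $\ad x\,\ad w\,\ad x=0$ for all $w\in\LL$.
\end{enumerate}
\end{lemma}

\begin{theorem}[{\cite{ZK}, \cite[Section~4]{CSUW}, \cite[Section~3]{PPR}}]\label{thm:zk}
The algebra $\LL(\Gamma,0)$ is nilpotent and finite-dimensional, and $\dim\LL(\Gamma,\ff)\leq\dim\LL(\Gamma,0)$ for every $\ff$.
\end{theorem}

\begin{theorem}[{\cite[Section~2]{R}}]\label{thm:R}
We have $X(K_5)=\{0\}$. If the characteristic is not $3$, then $\dim\NN_5=537$.
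\end{theorem}

The next lemma is the source of the number $43$.

\begin{lemma}\label{lm:43}
If the characteristic is not $3$, then $\mu_5\leq43$.
\end{lemma}

\begin{proof}
The algebra $\NN_5$ is graded by the degrees in its five generators, and permutations of the generators induce automorphisms. Let $c$ be its nilpotency class. If $d\leq c$ is not divisible by $5$, then a multidegree with sum $d$ has five distinct cyclic shifts. So the component of degree $d$ has dimension at least $5$. Hence $537\geq5c-4\lfloor c/5\rfloor$, which gives $c\leq127$.

In a nonzero monomial, two occurrences of a generator are separated by at least two other letters. This follows from the sandwich relations, anticommutativity and Lemma~\ref{lm:csuw}(3). Therefore $3\mu_5-2\leq c$.
\end{proof}

\section{The general framework}\label{sec:framework}

Let $\LL$ be generated by a finite set $S$ whose nonzero members are extremal. Let $G$ be the group generated by the automorphisms $\exp(\tau\ad y)$ with $y\in S$ and $\tau\in\FF$. The \emph{conjugates} of $x\in\LL$ are the elements $gx$ with $g\in G$. For $\LL(\Gamma,\ff)$, the set $S$ is always the vertex set.

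\begin{definition}
Suppose that $S$ consists of sandwiches. An element $x\in S$ is \emph{$k$-free} with respect to $S$ if it has $k$ conjugates that generate a subalgebra of dimension $\dim\NN_k$. A vertex of $\Gamma$ is \emph{$k$-free in $\Gamma$} if it is $k$-free in $\LL(\Gamma,0)$.
\end{definition}

Any $k$ sandwiches generate a quotient of $\NN_k$. So the subalgebra in the definition is isomorphic to $\NN_k$, and it suffices to check that its dimension is at least $\dim\NN_k$.

\begin{lemma}\label{lm:section}
Let $S$ consist of sandwiches and let $x\in S$. Every bracketing in $S$ is a sandwich. Let $S'$ be a finite set of bracketings in $S$ with $x\in S'$, and let $\varphi$ be a homomorphism defined on the subalgebra generated by $S'$. If $\varphi(x)$ is $k$-free with respect to $\varphi(S')$, then $x$ is $k$-free with respect to $S$.
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be the adjoint maps of two sandwiches. Then $P^2=Q^2=PQP=QPQ=0$. It follows that $[P,Q]^2=0$ and
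\[
(1+\tau P)(1+Q)(1-\tau P)(1-Q)=1+\tau[P,Q].
\]
By induction, every bracketing $b$ in $S$ is a sandwich, and $\exp(\tau\ad b)\in G$. So each conjugate of $\varphi(x)$ is the image under $\varphi$ of a conjugate of $x$. Lifting $k$ suitable conjugates, we get a subalgebra that maps onto a copy of $\NN_k$.
\end{proof}

\begin{corollary}\label{cor:subgraph}
A vertex that is $k$-free in a subgraph $\Delta$ of $\Gamma$ is $k$-free in $\Gamma$.
\end{corollary}

\begin{proof}
Sending the vertices outside $\Delta$ to $0$ defines a homomorphism from $\LL(\Gamma,0)$ onto $\LL(\Delta,0)$.
\end{proof}

\begin{theorem}\label{thm:transfer}
If $x$ is $5$-free in $\Gamma$, then $\ff_x=0$ for every $\ff\in X(\Gamma)$.
\end{theorem}

\begin{proof}
Fix $\ff\in X(\Gamma)$ and put $\LL=\LL(\Gamma,\ff)$. We first find five conjugates of $x$ in $\LL$ that generate a subalgebra of dimension at least $\dim\NN_5$.

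Let $U=\bigoplus_d U_d$ be a graded complement of $I_{\Gamma,0}$ in $\Fg$. It contains the vertices. A homogeneous element of $I_{\Gamma,0}$ is a linear combination of elements $[y_m,[\dots,[y_1,[y,[y,w]]]\dots]]$. Modulo $I_{\Gamma,\ff}$, each of these is congruent to an element of smaller degree. By induction on $d$, an element of $\Fg$ of degree $d$ is therefore congruent modulo $I_{\Gamma,\ff}$ to its projection to $U_d$, plus terms in $U$ of smaller degree. So $U\to\LL$ is surjective. It is bijective because $\ff\in X(\Gamma)$.

Identify $\LL$ with $U$. Its bracket is then a finite sum $\sum_{j\geq0}[\cdot,\cdot]_j$, where $[\cdot,\cdot]_j$ maps $U_d\times U_e$ into $U_{d+e-j}$ and $[\cdot,\cdot]_0$ is the bracket of $\LL(\Gamma,0)$. For $t\in\FF$ put
\[
[\cdot,\cdot]^t=\sum_{j\geq0}t^j[\cdot,\cdot]_j .
\]
If $t\neq0$, multiplication by $t^d$ on $U_d$ is an isomorphism from $(U,[\cdot,\cdot]^t)$ to $\LL$. It sends each vertex to a nonzero multiple of itself.

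By hypothesis, five products of exponentials, applied to $x$, give generators of a copy of $\NN_5$ at $t=0$. Choose monomials in these five elements that form a basis of this copy. Now evaluate the same products and the same monomials with the bracket $[\cdot,\cdot]^t$. The resulting vectors depend polynomially on $t$, so they are linearly independent for some $t\neq0$. Hence there are $g_1,\dots,g_5$ in the group $G$ of $\LL$ such that
\begin{equation}\label{eq:big}
\dim\langle g_1x,\dots,g_5x\rangle_{\mathrm{Lie}}\geq\dim\NN_5 .
\end{equation}

Suppose that $\ff_x\neq0$. As $x\neq0$ in $\LL$, this means that $f(x,\LL)\neq0$. The span of the conjugates of the vertices is stable under $\ad v=\frac12(\exp(\ad v)-\exp(-\ad v))$ for each vertex $v$, so it is all of $\LL$. Thus $f(x,y)\neq0$ for some conjugate $y$ of a vertex. The automorphism $g=\exp(\ad y)$ lies in $G$. Since $f(x,x)=f(x,[y,x])=0$, we get $f(x,gx)=\frac12f(x,y)^2\neq0$. So there is also a tuple in $G^5$ with
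\begin{equation}\label{eq:nonzero}
f(g_1x,g_2x)\neq0 .
\end{equation}

Choose a sequence of vertices $v_1,\dots,v_M$ such that every entry of both tuples has the form $\prod_{i}\exp(\tau_i\ad v_i)$ with $\tau\in\FF^M$. Conditions~\eqref{eq:big} and~\eqref{eq:nonzero} then define nonempty Zariski-open subsets of $(\FF^M)^5$. Hence one tuple satisfies both. Put $a_i=g_ix$ for this tuple.

The $a_i$ are extremal, so they generate a quotient of $\LL(K_5,\ff')$, where $\ff'_i(w)=f(a_i,w(a_1,\dots,a_5))$. By~\eqref{eq:big} and Theorem~\ref{thm:zk}, we have $\ff'\in X(K_5)$. By~\eqref{eq:nonzero}, we have $\ff'\neq0$. This contradicts Theorem~\ref{thm:R}.
\end{proof}

All our examples come from one construction. Let $\MM$ be a Lie algebra, $A$ a supercommutative algebra, and $D$ a Lie algebra of even derivations of $A$. Put
\[
\WW(\MM,A,D)=(A_0\otimes\MM)\rtimes D,\qquad [d,c\otimes m]=d(c)\otimes m .
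\]

\begin{lemma}\label{lm:W}
The following elements of $\WW(\MM,A,D)$ are sandwiches.
\begin{enumerate}
\item The element $1\otimes z$, for each sandwich $z$ of $\MM$. It commutes with $D$.
\item An element $w=\sum_i\chi_i\otimes m_i$, provided that for all $i$ and $j$ we have
\[
\chi_i\chi_j\otimes\ad m_i\ad m_j=0
\quad\text{and}\quad
\chi_i\,d(\chi_j)\otimes[m_i,m_j]=0\ \text{ for all }d\in D .
\]
\item An element $d\in D$, provided that $d^2=0$ and $ded=0$ on $A$ for all $e\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. For (2), we have
\[
[w,[w,c\otimes m]]=\sum_{i,j}\chi_i\chi_jc\otimes[m_i,[m_j,m]],\qquad
[w,[w,d]]=-\sum_{i,j}\chi_i\,d(\chi_j)\otimes[m_i,m_j].
\]
For (3), we have $[d,[d,c\otimes m]]=d^2(c)\otimes m$ and $[d,[d,e]]=d^2e-2ded+ed^2$.
\end{proof}

The next lemma recovers $\MM$ from a subalgebra of $A_0\otimes\MM$.

\begin{lemma}\label{lm:recover}
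Let $\MM$ be generated by $z_0,\dots,z_j,b_1,\dots,b_t$, and suppose that each $b_i$ generates an abelian ideal. Let $c_1,\dots,c_t\in A_0$ satisfy $c_i^2=0$ and $c_1\dotsm c_t\neq0$. Then $1\otimes z_h\mapsto z_h$ and $c_i\otimes b_i\mapsto b_i$ extend to a homomorphism from the subalgebra generated by these elements onto $\MM$.
\end{lemma}

\begin{proof}
The products $c_I=\prod_{i\in I}c_i$ are linearly independent. Indeed, in a nontrivial relation take a minimal set $I$ that occurs, and multiply by the $c_i$ with $i\notin I$. This would give $c_1\dotsm c_t=0$. So there is a linear map $\lambda\colon A_0\to\FF$ with $\lambda(c_I)=1$ for all $I$.

The map $\lambda\otimes1$ sends each bracketing in the $1\otimes z_h$ and $c_i\otimes b_i$ to the same bracketing in the $z_h$ and $b_i$. This is clear if no $b_i$ occurs twice. Otherwise both bracketings are zero. Hence $\lambda\otimes1$ restricts to the required homomorphism.
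\end{proof}

\section{Realizations of two families of trees}\label{sec:real}

In this section we fix $k\geq3$, write $\mu=\mu_k$ and $s=2k(k-1)\mu^2$, and assume that $\FF$ has characteristic $0$ or greater than $\mu$.

\subsection{Brooms}
The \emph{broom} $B_{j,t}$ consists of a path $z_0,\dots,z_j$ and $t$ further vertices $b_1,\dots,b_t$, each adjacent to $z_j$ only. We call a quotient of $\LL(B_{j,t},0)$ \emph{good} if $z_0$ is $k$-free in it and each $b_i$ generates an abelian ideal.

The following remark is used twice. In $\WW(\MM,A,D)$, suppose that $D$ is abelian and contains $b=\alpha\,\partial/\partial\xi$, where $\alpha$ and $\xi$ are odd variables and $D$ kills $\alpha$. Then $\FF b+\alpha A_1\otimes\MM$ is an abelian ideal. So $b$ generates an abelian ideal, and in particular $b$ is a sandwich.

\begin{lemma}\label{lm:star}
The algebra $\LL(B_{0,s},0)$ has a good quotient.
\end{lemma}

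\begin{proof}
Let $e_1,\dots,e_k$ be the generators of $\NN_k$. Take a set of $k\mu$ points, each with a colour in $\{1,\dots,k\}$, with $\mu$ points of each colour. Write $i(p)$ for the colour of $p$. Let $A$ be the Grassmann algebra on the following variables:
\begin{itemize}
\item $\xi_{pq}=\xi_{qp}$ and $\eta_{pq}=\eta_{qp}$, for each unordered pair of points of different colours;
\item $\alpha_{pq}$ and $\beta_{pq}$, for each ordered pair of points of different colours.
\end{itemize}
Let $b_1,\dots,b_s$ be the derivations $\alpha_{pq}\,\partial/\partial\xi_{pq}$ and $\beta_{pq}\,\partial/\partial\eta_{pq}$. They span an abelian Lie algebra $D$, and the remark above applies to each of them. In $\WW(\NN_k,A,D)$ put
\[
z_0=\sum_p\chi_p\otimes e_{i(p)},\qquad
\chi_p=\prod_{q:\ i(q)\neq i(p)}\xi_{pq}\eta_{pq}.
\]

We check the conditions of Lemma~\ref{lm:W}(2). If $i(p)=i(q)$, they hold because $e_{i(p)}$ is a sandwich. If $i(p)\neq i(q)$, then $\chi_p$ and $\chi_q$ are both divisible by $\xi_{pq}\eta_{pq}$. So $\chi_q$ and $d(\chi_q)$ lie in the ideal generated by $\xi_{pq}$ and $\eta_{pq}$, which $\chi_p$ annihilates. Thus $z_0$ is a sandwich, and $z_0,b_1,\dots,b_s$ generate a quotient of $\LL(B_{0,s},0)$.

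For a colour $i$, let $g_i$ be the product of the $\exp(\ad b)$, where $b$ runs over the $\alpha_{pq}\,\partial/\partial\xi_{pq}$ and $\beta_{pq}\,\partial/\partial\eta_{pq}$ with $i(p)=i$. It acts on the coefficients by the substitution
\[
\xi_{pq}\mapsto\xi_{pq}+\alpha_{pq},\qquad \eta_{pq}\mapsto\eta_{pq}+\beta_{pq}\qquad(i(p)=i).
\]
Let $\pi$ be the endomorphism of $A$ that sends every $\xi_{pq}$ and $\eta_{pq}$ to $0$ and fixes the other variables. If $i(p)=i$, then $\pi g_i\chi_p=\gamma_p$, where $\gamma_p=\prod_q\alpha_{pq}\beta_{pq}$. If $i(p)\neq i$, take a point $q$ of a third colour. The factor $\xi_{pq}$ of $\chi_p$ is then fixed by $g_i$, so $\pi g_i\chi_p=0$. Therefore
\[
(\pi\otimes1)(g_iz_0)=\sigma_i\otimes e_i,\qquad \sigma_i=\sum_{i(p)=i}\gamma_p .
\]

The $\gamma_p$ are even, have square zero, and involve disjoint sets of variables. So
\[
\sigma_1^\mu\dotsm\sigma_k^\mu=(\mu!)^k\prod_p\gamma_p\neq0 .
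\]
The homomorphism $\NN_k\to A_0\otimes\NN_k$ with $e_i\mapsto\sigma_i\otimes e_i$ sends an element $w$ of multidegree $(m_1,\dots,m_k)$ to $\sigma_1^{m_1}\dotsm\sigma_k^{m_k}\otimes w$. If $w\neq0$, then all $m_i\leq\mu$. Hence this homomorphism is injective. It follows that $g_1z_0,\dots,g_kz_0$ generate a subalgebra of dimension at least $\dim\NN_k$.
\end{proof}

\begin{lemma}\label{lm:step}
If $\LL(B_{j,t},0)$ has a good quotient, then so does $\LL(B_{j+1,2t},0)$.
\end{lemma}

\begin{proof}
Let $\MM$ be the given quotient. Let $A$ be the Grassmann algebra on $\xi$ and on $\theta_i,\alpha_i,\beta_i$ for $1\leq i\leq t$. The $2t$ derivations $\alpha_i\,\partial/\partial\xi$ and $\beta_i\,\partial/\partial\theta_i$ span an abelian Lie algebra $D$. In $\WW(\MM,A,D)$ each of them generates an abelian ideal. They will be the leaves of the new broom. Its path will be $1\otimes z_0,\dots,1\otimes z_j,z_{j+1}$, where
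\[
z_{j+1}=\sum_{i=1}^t\xi\theta_i\otimes b_i .
\]
This element is a sandwich by Lemma~\ref{lm:W}(2), since $\xi^2=0$ and the $b_i$ commute. It commutes with $1\otimes z_h$ for $h<j$, and all $1\otimes z_h$ commute with $D$. So these elements generate a quotient of $\LL(B_{j+1,2t},0)$. Among their bracketings are
\[
[\alpha_i\,\partial/\partial\xi,[\beta_i\,\partial/\partial\theta_i,z_{j+1}]]=\pm\,\alpha_i\beta_i\otimes b_i .
\]
By Lemmas~\ref{lm:recover} and~\ref{lm:section}, the element $1\otimes z_0$ is $k$-free.
\end{proof}

Together with Lemma~\ref{lm:section}, these two lemmas prove the following.

\begin{theorem}\label{thm:broom}
For each $j\geq0$, the vertex $z_0$ is $k$-free in $B_{j,2^js}$.
\end{theorem}

\subsection{Trees with a branch vertex}
A broom needs a vertex of large degree, and its size grows exponentially with the length of the path. The next construction needs only a vertex of degree $3$, and its size grows linearly.

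\begin{theorem}\label{thm:branch}
Let $a\geq2$. Let $\Gamma$ be a tree that consists of
\begin{itemize}
\item a path $x,p_1,\dots,p_a,r$,
\item a further vertex $y$ adjacent to $r$, and
\item a tree $T$ with at least $as^2$ vertices, which contains $r$ and none of $x,y,p_1,\dots,p_a$.
\end{itemize}
Then $x$ is $k$-free in $\Gamma$.
\end{theorem}

\begin{proof}
Let $\MM$ be a good quotient of $\LL(B_{0,s},0)$, with generators $z_0,b_1,\dots,b_s$. Put $P=\{p_1,\dots,p_a\}$. We regard $\Delta=P\cup T$ as a tree with root $p_1$, and write $v^-$ for the parent of a vertex $v\neq p_1$.

Let $A$ be the free supercommutative algebra on odd variables $\zeta_v$ for $v\in\Delta$, and variables $\theta_{i,m}$ of parity $1+ma$ for $1\leq i\leq s$ and $m\geq0$. Put $\partial_v=\partial/\partial\zeta_v$. For $R\subseteq\Delta$, let $\zeta_R$ be the product of the $\zeta_v$ with $v\in R$, in some fixed order. Let $\delta$ be the derivation of parity $a$ with
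\[
\delta(\zeta_v)=0,\qquad \delta(\theta_{i,m})=\theta_{i,m+1}.
\]
Let $D$ be spanned by the derivations of the following two kinds:
\begin{itemize}
\item $\zeta_v\partial_w$, where $w$ is a proper ancestor of $v$;
\item the even derivations that kill every $\zeta_v$.
\end{itemize}
The first kind spans a Lie algebra that normalizes the second, so $D$ is a Lie algebra. We assign elements of $\WW(\MM,A,D)$ to the vertices of $\Gamma$ as follows:
\begin{align*}
\hat x&=1\otimes z_0, &
\hat p_1&=\sum_{i=1}^s\zeta_{p_1}\theta_{i,0}\otimes b_i,\\
\hat y&=\zeta_P\,\delta, &
\hat v&=\zeta_v\partial_{v^-}\quad\text{for }v\in\Delta\setminus\{p_1\}.
\end{align*}

\emph{These elements are sandwiches.} For $\hat x$ this is Lemma~\ref{lm:W}(1). For $\hat p_1$ it is Lemma~\ref{lm:W}(2), since $\zeta_{p_1}^2=0$ and the $b_i$ commute. For the others we use Lemma~\ref{lm:W}(3), and let $e$ be a derivation of one of the two kinds above.

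For every $p\in P$, the operator $\hat y$ maps $A$ into $\zeta_pA$ and kills $\zeta_pA$. So $\hat y^2=0$. Since $a\geq2$, the derivation $e$ kills $\zeta_p$ for some $p\in P$. It then preserves $\zeta_pA$, and so $\hat ye\hat y=0$.

In the same way, $\hat v$ maps $A$ into $\zeta_vA$ and kills $\zeta_vA$. So $\hat v^2=0$, and $\hat ve\hat v=0$ whenever $e(\zeta_v)=0$. In the remaining case $e=\zeta_w\partial_v$, with $w$ a descendant of $v$. Then $w\neq v^-$, so the two factors $\partial_{v^-}$ in
\[
\hat ve\hat v=\zeta_v\partial_{v^-}\zeta_w\partial_v\zeta_v\partial_{v^-}
\]
can be moved together. Hence this product is zero as well.

\emph{Nonadjacent vertices commute.} The element $\hat x$ commutes with $D$, and so with all the elements except $\hat p_1$. Let $v,w\in\Delta\setminus\{p_1\}$. Then $[\hat v,\hat w]=0$ unless one is the parent of the other, and $[\hat v,\hat p_1]=0$ unless $v^-=p_1$. We have $[\hat y,\hat p_1]=0$ because $\hat y$ kills $\zeta_{p_1}A$. Finally, $[\hat v,\hat y]=\hat v(\zeta_P)\,\delta$. This is zero unless $v^-\in P$ and $v\notin P$, that is, unless $v=r$. So our assignment extends to a homomorphism defined on $\LL(\Gamma,0)$.

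\emph{The element $\hat x$ is $k$-free.} If $v^-\in R$ and $v\notin R$, then $\hat v(\zeta_R)=\pm\zeta_{R'}$, where $R'$ is $R$ with $v^-$ replaced by $v$. Think of $R$ as a set of tokens on $\Delta$. Then $\hat v$ moves a token to an unoccupied child.

The $a$ tokens on $P$ can be moved in this way to any set $R\subseteq T$ of size $a$. To do so, move them one at a time, in the order $p_a,\dots,p_1$, and fill the vertices of $R$ in order of nonincreasing depth. No token then blocks a later one. Hence $\zeta_R\,\delta$ is, up to sign, a bracketing in our generators. Moving the single token in $\hat p_1$, we also obtain $\sum_l\zeta_v\theta_{l,0}\otimes b_l$ for every $v\in T$.

Choose pairwise disjoint sets $R_1,\dots,R_s\subseteq T$ with $|R_i|=ia+1$. This is possible because
\[
\sum_{i=1}^s(ia+1)=\tfrac12as(s+1)+s\leq as^2 .
\]
Split $R_i$ into one vertex $v$ and $i$ sets of size $a$. Apply the $i$ derivations $\zeta_R\,\delta$ that belong to these sets to $\sum_l\zeta_v\theta_{l,0}\otimes b_l$. We obtain a bracketing
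\[
b_i'=\pm\sum_{l=1}^s\zeta_{R_i}\theta_{l,i}\otimes b_l .
\]
Let $\pi$ be the endomorphism of $A$ that sends $\theta_{l,m}$ to $0$ for $l\neq m$ and fixes the other variables. The endomorphism $\pi\otimes1$ of $A_0\otimes\MM$ fixes $\hat x$ and sends $b_i'$ to $c_i\otimes b_i$, where $c_i=\pm\zeta_{R_i}\theta_{i,i}$. We have $c_i^2=0$ and $c_1\dotsm c_s\neq0$.

By Lemma~\ref{lm:recover}, the subalgebra generated by $\hat x,b_1',\dots,b_s'$ maps onto $\MM$, with $\hat x\mapsto z_0$ and $b_i'\mapsto b_i$. Since $z_0$ is $k$-free in $\MM$, Lemma~\ref{lm:section} shows that $x$ is $k$-free in $\Gamma$.
\end{proof}

\section{Without a long path the parameter space is a point}\label{sec:proofs}

It remains to find the trees of Section~\ref{sec:real} in a given graph. By Corollary~\ref{cor:subgraph}, they need not be induced subgraphs.

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Suppose that $x$ is not $k$-free. We bound the number $n$ of vertices. Take a breadth-first spanning tree of $\Gamma$ with root $x$, so that the depth of a vertex is its distance from $x$. Let $T_v$ be the subtree formed by $v$ and its descendants. Put $z_0=x$, and let $z_{h+1}$ be a child of $z_h$ with the largest subtree. Continue until a vertex $z_e$ without children is reached. Write $n_h=|T_{z_h}|$.

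By Theorem~\ref{thm:broom}, the vertex $z_h$ has fewer than $2^hs$ children. So $n_h\leq2^hs\,n_{h+1}$ for $h<e$. If $e<3$, this gives $n\leq2s^2$ and we are done. Otherwise it gives
\begin{equation}\label{eq:three}
n\leq8s^3n_3 .
\end{equation}
Let $\ell\geq0$ be least such that $\ell+3=e$ or $z_{\ell+3}$ has degree different from $2$ in $\Gamma$. Put $r=z_{\ell+3}$. If $\ell>0$, then $z_3,\dots,z_{\ell+2}$ is a bare path. So in all cases $\ell\leq\ell(x)$ and $n_3=\ell+|T_r|$. We claim that
\begin{equation}\label{eq:Tr}
|T_r|<2(\ell+2)s^2 .
\end{equation}
This is clear if $r$ has no child. Otherwise $r$ has degree at least $3$, and there are two cases.

\textbf{Case 1:} $r$ has at least two children. Let $y$ be a child with the smallest subtree, and put $T=T_r\setminus T_y$. Then $|T|\geq|T_r|/2$.

\textbf{Case 2:} $r$ has exactly one child. Let $y$ be a neighbour of $r$ that is neither its parent nor its child, and put $T=T_r$. The depth of $y$ differs from that of $r$ by at most $1$. So $y$ lies neither on the path $z_0,\dots,z_{\ell+2}$ nor in $T$.

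In both cases the path $z_0,\dots,z_{\ell+3}$, the vertex $y$ and the tree $T$ are arranged as in Theorem~\ref{thm:branch}, with $a=\ell+2$. As $x$ is not $k$-free, we must have $|T|<(\ell+2)s^2$. This proves~\eqref{eq:Tr}. With~\eqref{eq:three} we find
\[
n\leq8s^3\bigl(\ell+2(\ell+2)s^2\bigr)\leq32s^5(\ell(x)+1). \qedhere
\]
\end{proof}

From now on $k=5$, and $\FF$ has characteristic $0$ or greater than $43$. By Lemma~\ref{lm:43}, the results of Section~\ref{sec:real} apply, and $s\leq40\cdot43^2=73960$.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
If $\ff\in X(\Gamma)$ and $\ff_x\neq0$, then $x$ is not $5$-free, by Theorem~\ref{thm:transfer}. Theorem~\ref{thm:free} gives $n\leq32s^5(\ell(x)+1)$, and $32\cdot73960^5<10^{26}$. For the corollary, every exception has at most $C(\ell+1)$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
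Suppose that $\ff_x=0$ for some vertex $x$. Then sending $x$ to $1$ and the other vertices to $0$ defines a homomorphism from $\LL(\Gamma,\ff)$ onto the abelian Lie algebra $\FF$. This is impossible, as $\LL(\Gamma,\ff)$ is perfect. So by Theorem~\ref{thm:transfer}, no vertex is $5$-free.

By Theorem~\ref{thm:broom}, all degrees in $\Gamma$ are less than $s$. Put $t=2s^2$. By Theorem~\ref{thm:branch} with $a=2$, the following holds:
\begin{itemize}
\item[$(*)$] no vertex $r$ is the start of three paths, with $2$, $4$ and $t$ vertices, that pairwise meet only in $r$.
\end{itemize}
If the diameter of $\Gamma$ is less than $2t$, then $\Gamma$ has at most $s^{2t}$ vertices, and we take $C'$ at least this large. Otherwise let $v_0,\dots,v_{2t}$ be a shortest path between its ends. For $3\leq i\leq2t-3$, a third neighbour of $v_i$ would lie off this path and contradict $(*)$. So these $v_i$ lie on a maximal bare path $B$, which has at least $2t-5\geq t$ vertices.

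The graph $\Gamma\setminus B$ has at most two components. Each contains a neighbour $r$ of an end $b$ of $B$. By maximality of $B$, the degree of $r$ in $\Gamma$ is not $2$. Suppose that this component contains a path $r,u_1,u_2,u_3$ that is shortest within the component. Then $r$ has degree at least $3$, so it has a neighbour $y$ other than $b$ and $u_1$. The vertex $y$ is not $u_2$ or $u_3$. It either lies outside $B$ or is the other end of $B$. Now consider the edge from $r$ to $y$, the path $r,u_1,u_2,u_3$, and the path from $r$ through the first $t-1$ vertices of $B$, starting at $b$. These three paths contradict $(*)$.

So every vertex of the component is within distance $2$ of $r$, and the component has at most $s^2$ vertices. Hence at most $2s^2$ vertices lie outside $B$.
\end{proof}

\end{document}
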